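\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textnormal{(\alph*)},ref=\textnormal{(\alph*)}}

\newcommand{\gj}{\mathrel{\mathcal{J}}}
\newcommand{\gh}{\mathrel{\mathcal{H}}}
\newcommand{\gr}{\mathrel{\mathcal{R}}}
\newcommand{\gl}{\mathrel{\mathcal{L}}}
\newcommand{\gd}{\mathrel{\mathcal{D}}}
\newcommand{\gjle}{\leq_{\mathcal{J}}}
\newcommand{\thr}{\theta_{\mathcal{R}}}
\newcommand{\thl}{\theta_{\mathcal{L}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Finitely related semigroups]{Finite completely regular semigroups are finitely related}
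\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite semigroup is finitely related if its term functions are exactly the operations that preserve some finite set of relations. We prove that every finite completely regular semigroup (union of groups) is finitely related. This was previously known for groups, for Clifford semigroups, and for bands.

In the other direction, we show that no finite aperiodic or inverse semigroup whose variety contains the six-element Brandt monoid is finitely related. Hence a finite regular monoid that is aperiodic or inverse is finitely related if and only if it is completely regular.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Can a term function be recognized by looking at a bounded number of its values at a time? For vector spaces the answer is yes. A function $F^n\to F$ over a field $F$ is a linear form as soon as it agrees with some linear form on any three given points, however large $n$ is. In this paper we study the same question for finite semigroups.

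Let $S$ be a finite semigroup and $X$ a finite nonempty set of variables. For a nonempty word $w$ over $X$ and an assignment $s\in S^X$, we write $w(s)$ for the value of $w$ under $s$. The function $s\mapsto w(s)$ is the \emph{term function} induced by $w$. We call $f\colon S^X\to S$ \emph{$m$-local} if for all $s_1,\ldots,s_m\in S^X$ there is a word $w$ such that
\[ f(s_1)=w(s_1),\quad\ldots,\quad f(s_m)=w(s_m). \]
Equivalently, $f$ preserves every subsemigroup of $S^m$. The semigroup $S$ is \emph{finitely related} if there is an $m$ such that every $m$-local function on $S$, of any arity, is a term function. This holds precisely when the term functions of $S$ are the operations preserving some finite set of relations.

The definition makes sense for every finite algebra. It is of interest for the constraint satisfaction problem, since the finitely related algebras are those whose term functions are the polymorphisms of a finite constraint language. Aichinger, Mayr, and McKenzie \cite{AMM} proved that every finite algebra with few subpowers is finitely related. In particular this holds for finite groups. Barto \cite{Barto} proved the converse for algebras in congruence modular varieties. Most semigroups are covered by neither result.

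The study of finitely related semigroups was begun by Davey, Jackson, Pitkethly, and Szab\'o \cite{DJPS}, whose examples include the finite commutative and nilpotent semigroups. Mayr \cite{Mayr} added, among others, Clifford semigroups and regular bands. He also found the first semigroup that is not finitely related, the six-element Brandt monoid $B_2^1$. Dolinka \cite{Dolinka} solved a problem of Mayr by showing that all finite bands are finitely related. Further negative examples were found among nilpotent monoids \cite{SteindlNil,Glasson}.

Groups, Clifford semigroups, and bands are all \emph{completely regular}, that is, each of their elements lies in a subgroup. The results above leave the question whether every finite completely regular semigroup is finitely related. As far as we know it has remained open. Our main result answers it.

\begin{thm}\label{thm:main}
Every finite completely regular semigroup is finitely related.
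\end{thm}

\noindent
The proof is completed in Section~\ref{sec:prefix}. It does not use the earlier results on Clifford semigroups or bands.

Our approach comes from Steindl's work on the subpower membership problem for bands \cite{Steindl}. To decide whether a tuple $b$ is generated by given tuples, he looks for a generated tuple that is $\gr$-related to $b$ and for one that is $\gl$-related to $b$. In a band the product of the two is $b$. Each factor is grown along a descending chain of $\gj$-classes, by attaching one new generator and a suitable infix at a time. We apply this to the subpower of $S^{S^X}$ generated by the projections, whose elements are the term functions.

Two difficulties arise. First, in a completely regular semigroup the product of the two factors is only $\gh$-related to the target. We remove the remaining error by adapting the well-quasi-order argument of \cite{AMM}. Second, Steindl's search for an infix depends on a quasiidentity that fails for some bands. We replace the search by an induction on $|S|$. In the critical case of this induction the target determines all its prefixes, and every infix is supplied by a proper quotient of $S$. Cutting words at first occurrences of variables is classical for bands \cite{GP} and also underlies \cite{Dolinka}.

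Our second result shows that Mayr's example belongs to a large family. A finite semigroup is \emph{aperiodic} if its subgroups are trivial. It is a \emph{block group} if each element has at most one inverse. Finite inverse semigroups are block groups.

\begin{thm}\label{thm:brandt}
Let $S$ be a finite semigroup whose variety contains $B_2^1$. If $S$ is aperiodic or a block group, then $S$ is not finitely related.
\end{thm}

\noindent
We prove this in Section~\ref{sec:brandt}. Together the two theorems yield a dichotomy.

\begin{clr}\label{clr:dichotomy}
Let $S$ be a finite regular monoid that is aperiodic or inverse. Then $S$ is finitely related if and only if it is completely regular.
\end{clr}

\noindent
Thus the finitely related finite inverse monoids are exactly the finite Clifford monoids.

\section{Completely regular semigroups}\label{sec:cr}

For Green's relations and their basic properties we refer to \cite{Howie}. We write $[n]:=\{1,\ldots,n\}$. The \emph{content} $c(w)$ of a word $w$ is the set of variables occurring in it. For a finite semigroup $S$ we fix an integer $\omega\ge2$ such that $a^\omega$ is idempotent for all $a\in S$.

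In Sections~\ref{sec:cr} to~\ref{sec:prefix}, $S$ is a finite completely regular semigroup. Then $a^{\omega-1}$ is the inverse of $a$ in its maximal subgroup. The following facts are standard and will often be used without reference.

\begin{lma}[cf. {\cite[Theorem 4.1.3]{Howie}}]\label{lma:basic}
\mbox{}
\begin{enumerate}
\item The relation $\gj$ is a congruence, and $S/{\gj}$ is a semilattice. In particular $c(v)=c(w)$ implies $v(s)\gj w(s)$ for every assignment $s$.
\item If $a\gjle b$, then $ab\gr a$ and $ba\gl a$.
\end{enumerate}
\end{lma}

We use two congruences that are familiar from the theory of completely regular varieties \cite{PR}.

\begin{dfn}
For $a,b\in S$ let
\begin{align*}
a\mathrel{\thr}b\quad&\text{if}\quad az\gr bz\ \text{ for all }z\in S^1,\\
a\mathrel{\thl}b\quad&\text{if}\quad za\gl zb\ \text{ for all }z\in S^1.
\end{align*}
\end{dfn}

\noindent
Since $\gr$ is a left congruence, $\thr$ is a congruence contained in $\gr$. Dually, $\thl$ is a congruence contained in $\gl$. We call a congruence \emph{trivial} if it is the equality relation.

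\begin{lma}\label{lma:theta}
\mbox{}
\begin{enumerate}
\item\label{it:below} If $a\gj b$ and $az\gr bz$ for all $z\in S$ with $z\gjle a$, then $a\mathrel{\thr}b$.
\item\label{it:semilattice} If both $\thr$ and $\thl$ are trivial, then $S$ is a semilattice.
\end{enumerate}
\end{lma}

\begin{proof}
\ref{it:below} Let $z\in S^1$. We have $zaz\gjle a$ and $az\gj bz$. Hence
\[ az\gr a(zaz)\gr b(zaz)=(bz)(az)\gr bz. \]

\ref{it:semilattice} Assume $S$ is not a semilattice. Let $J$ be minimal among the $\gj$-classes with more than one element. Since ${\gj}={\gd}$, there are distinct $a,b\in J$ that are $\gr$-related or $\gl$-related. By duality assume $a\gr b$. Let $z\in S^1$. Then $az\gj bz$. If these elements lie in $J$, then $az\gr a\gr b\gr bz$. Otherwise they lie in a $\gj$-class strictly below $J$, and so $az=bz$. Thus $a\mathrel{\thr}b$, and $\thr$ is not trivial.
\end{proof}

Let $L_2^1=\{e,a,b\}$ be the monoid with identity $e$ and two left zeros $a,b$. The value of a word in $L_2^1$ is its first factor different from $e$, if there is one. So two words with the same content induce the same function on $L_2^1$ if and only if their variables have the same order of first occurrences.

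\begin{lma}\label{lma:normal}
Assume that $\thr$ is trivial and that $L_2^1$ does not embed into $S$. Then $S$ is an $\gr$-trivial band, and any two words with the same content and the same first variable induce the same function on $S$.
\end{lma}

\begin{proof}
Let $e\in S$ be idempotent. We claim that
\begin{equation}\label{eq:normal}
y\gj z\ \text{ and }\ y\gjle e\quad\text{imply}\quad ey\gr ez.
\end{equation}
Put $a:=(eye)^\omega$ and $b:=(ezea)^\omega$. These are $\gl$-related idempotents in $eSe$, with $a\gr ey$ and $b\gr ez$. In particular $ab=a$ and $ba=b$. If $a\ne b$, then $e\notin\{a,b\}$, and $\{e,a,b\}$ is a copy of $L_2^1$. Hence $a=b$, which proves \eqref{eq:normal}.

Now let $x\gr y$ and $z\in S^1$. For $e:=x^\omega$ we have $ex=x$ and $ey=y$. By \eqref{eq:normal} we obtain $xz=e(xz)\gr e(yz)=yz$. Thus $x\mathrel{\thr}y$, and so $x=y$. Hence $S$ is $\gr$-trivial. Being a union of groups, it is a band.

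Finally let $v,w$ have the same content and first variable, and let $s$ assign the value $e$ to this variable. By \eqref{eq:normal} we have $v(s)=e\,v(s)\gr e\,w(s)=w(s)$. Thus $v(s)=w(s)$.
\end{proof}

\section{Minors}\label{sec:minors}

For the induction it is convenient to work with words in which all variables occur. We return to $m$-local functions at the end of Section~\ref{sec:prefix}.

\begin{dfn}
A word over $X$ is \emph{full} if its content is $X$. For $f\colon S^X\to S$ and a surjection $\pi\colon X\to Y$, the \emph{minor} $f^\pi\colon S^Y\to S$ is defined by $f^\pi(t):=f(t\circ\pi)$.

We call $f$ \emph{$k$-full} if $f^\pi$ is induced by a full word over $Y$ for every surjection $\pi\colon X\to Y$ with $|Y|\le k$. We call $S$ \emph{$k$-determined} if every $k$-full function on $S$, of any arity, is induced by a full word.
\end{dfn}

\noindent
A partition of $X$ defines a minor with one variable for each class. If $f$ is induced by a full word, then so are all its minors. If $S$ is $k$-determined, then it is $k'$-determined for every $k'\ge k$.

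Let $f$ be $k$-full. An assignment with values in a subsemigroup $T$ has the form $t\circ\pi$ with $|Y|\le|T|$. So if $k\ge|T|$, then $f$ restricts to a $k$-full function on $T$. Similarly any two assignments factor through a common $\pi$ with $|Y|\le|S|^2$. So if $k\ge|S|^2$, then $f$ preserves every congruence $\theta$ of $S$ and induces a $k$-full function on $S/\theta$.

We first treat two small bands. Both cases are instances of known results \cite{Mayr}, and we include the short proofs.

\begin{lma}\label{lma:small}
\mbox{}
\begin{enumerate}
\item\label{it:proj} Every $3$-full function on the left zero semigroup $\{a,b\}$ is a projection.
\item\label{it:order} Every $5$-full function $f\colon (L_2^1)^X\to L_2^1$ is induced by $x_1\cdots x_n$ for some enumeration $x_1,\ldots,x_n$ of $X$.
\end{enumerate}
\end{lma}

\begin{proof}
\ref{it:proj} Call $U\subseteq X$ large if the function takes the value $a$ at the assignment that is $a$ on $U$ and $b$ elsewhere. All minors in at most three variables are projections. So whenever $X$ is the disjoint union of three sets, possibly empty, exactly one of them is large. It follows that a minimal large set is a singleton $\{x\}$. It also follows that no set avoiding $x$ is large, and hence that every set containing $x$ is large. Thus the function is the projection onto $x$.

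\ref{it:order} Assume $X_j:=\{x_1,\ldots,x_j\}\ne X$ has been chosen, starting with $X_0=\emptyset$. Assign $e$ to the variables in $X_j$, and restrict the others to $\{a,b\}$. Then $f$ becomes a $3$-full function on $\{a,b\}$. By \ref{it:proj} it is the projection onto some variable, which we call $x_{j+1}$.

Let $s\in(L_2^1)^X$. If $s$ is constantly $e$, then $f(s)=e$. Otherwise let $x_{j+1}$ be the first variable whose value is not $e$. Partition $X$ into $X_j$, the set $\{x_{j+1}\}$, and the sets of remaining variables with a given value under $s$. There are at most five nonempty classes. Let $w$ be a full word inducing the corresponding minor. Assign $e$ to the class $X_j$, assign $a$ to $\{x_{j+1}\}$, and assign $b$ to the other classes. By the choice of $x_{j+1}$, the value of $w$ is then $a$. So apart from $X_j$, the first class occurring in $w$ is $\{x_{j+1}\}$. Hence $f(s)=s(x_{j+1})$, which is the value of $x_1\cdots x_n$.
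\end{proof}

Next we deal with the subgroups of $S$. The order and the sets $\Phi(s)$ below follow Aichinger, Mayr, and McKenzie \cite{AMM}. In our setting there is no Mal'cev term, but a substitute for it exists among the full words.

Fix a linear order on the set $S$, and let $<$ be the lexicographic order on each $S^n$. A surjection $\pi\colon[n]\to[m]$ is \emph{ordered} if $\min\pi^{-1}(1)<\cdots<\min\pi^{-1}(m)$. In this case
\begin{equation}\label{eq:lex}
t<r\quad\text{implies}\quad t\circ\pi<r\circ\pi\qquad\text{for all }t,r\in S^m.
\end{equation}
For $r\in S^m$ and $s\in S^n$ we write $r\preceq s$ if $s=r\circ\pi$ for some ordered surjection $\pi$.

\begin{lma}[cf. \cite{AMM}]\label{lma:wqo}
Every set $B\subseteq\bigcup_{n\ge1}S^n$ has a finite subset $B_0$ such that for each $s\in B$ there is an $r\in B_0$ with $r\preceq s$.
\end{lma}

\begin{proof}
Otherwise there is an infinite sequence in $B$ in which no term is $\preceq$ a later one. We may assume that all terms have the same set of entries. In each term, mark the first occurrence of every entry. Higman's lemma \cite{Higman} says that in every infinite sequence of words over a finite alphabet, some word is a subsequence of a later one. So there are a term $r\in S^m$, a later term $s\in S^n$, and an increasing injection $\iota\colon[m]\to[n]$ that preserves entries and marks.

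Put $\pi(\iota(i)):=i$ for $i\in[m]$. For $j$ outside the image of $\iota$, let $\pi(j)$ be the first position of the entry $s(j)$ in $r$. Then $s=r\circ\pi$. Since $\iota$ preserves marks, we have $\iota(\pi(j))\le j$ for all $j\in[n]$. Thus $\min\pi^{-1}(i)=\iota(i)$, and $\pi$ is ordered. Hence $r\preceq s$, a contradiction.
\end{proof}

\begin{lma}\label{lma:H}
There is a $k$ with the following property. If $f\colon S^X\to S$ is $k$-full, and some full word $u$ satisfies $u(s)\gh f(s)$ for all $s\in S^X$, then $f$ is induced by a full word.
\end{lma}

\begin{proof}
For $s\in S^n$ let
\[ \Phi(s):=\{(v(s),v'(s))\mid v,v'\text{ are full words over }[n]\text{ that agree at all }t<s\}. \]
For $a,b\in S$ let $B(a,b)$ be the set of all tuples $s$, of any length, with $(a,b)\notin\Phi(s)$. Choose finite sets $B_0(a,b)\subseteq B(a,b)$ as in Lemma~\ref{lma:wqo}. Let $k\ge1$ bound the lengths of the tuples in all these sets.

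Let $f$ and $u$ be as in the statement, with $X=[n]$. Let $s\in S^n$, and assume that $u$ agrees with $f$ at all $t<s$. We construct a full word $u'$ that is $\gh$-related to $f$ everywhere and agrees with $f$ at all $t\le s$. The lemma then follows by induction along $<$.

Put $a:=u(s)$ and $b:=f(s)$. We claim that
\begin{equation}\label{eq:fork}
(a,b)\in\Phi(s).
\end{equation}
Suppose not. Then $s=r\circ\pi$ for some $r\in B_0(a,b)$ and some ordered surjection $\pi$. Since $r$ has length at most $k$, both $u^\pi$ and $f^\pi$ are induced by full words. By \eqref{eq:lex} they agree at all $t<r$. At $r$ they take the values $a$ and $b$. Thus $(a,b)\in\Phi(r)$, contradicting $r\in B(a,b)$. This proves \eqref{eq:fork}.

Let $v,v'$ be full words that witness \eqref{eq:fork}, and define
\[ u':=u\,(u^\omega v\,u^\omega)^{\omega-1}\,(u^\omega v'u^\omega). \]
Fix $t\in S^n$, and put $e:=u(t)^\omega$. As $u,v,v'$ are full, their values at $t$ lie in one $\gj$-class. So $u(t)$, $e\,v(t)\,e$, and $e\,v'(t)\,e$ lie in the maximal subgroup containing $e$. In this group
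\[ u'(t)=u(t)\,\bigl(e\,v(t)\,e\bigr)^{-1}\bigl(e\,v'(t)\,e\bigr). \]
In particular $u'(t)\gh f(t)$. For $t<s$ we have $v(t)=v'(t)$, and hence $u'(t)=u(t)=f(t)$. For $t=s$ both $a$ and $b$ belong to the group, and hence $u'(s)=aa^{-1}b=f(s)$.
\end{proof}

\section{Prefixes and the proof of Theorem~\ref{thm:main}}\label{sec:prefix}

The next lemma is our version of the step in which a prefix and a suffix are multiplied \cite[Algorithm~3]{Steindl}.

\begin{lma}\label{lma:glue}
Assume $S/\thl$ is $k_0$-determined for some $k_0$. Then the following holds for all sufficiently large $k$. If $f\colon S^X\to S$ is $k$-full, and some full word $p$ satisfies $p(s)\gr f(s)$ for all $s\in S^X$, then $f$ is induced by a full word.
\end{lma}

\begin{proof}
Let $k$ be at least $k_0$, at least $|S|^2$, and large enough for Lemma~\ref{lma:H}. Then $f$ induces a $k$-full function on $S/\thl$, which is given by a full word $q$. Since $\thl$ is contained in $\gl$, we have $q(s)\gl f(s)$ for all $s$. By Lemma~\ref{lma:basic}, $p(s)q(s)$ is $\gr$-related to $p(s)$ and $\gl$-related to $q(s)$. Thus $(pq)(s)\gh f(s)$ for all $s$, and Lemma~\ref{lma:H} applies.
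\end{proof}

If $\thr$ is not trivial, the word $p$ can be taken from the smaller semigroup $S/\thr$. If $\thr$ is trivial, we build $p$ one variable at a time. For this we show that a function has well-defined prefixes before we know that it is a term function.

\begin{lma}\label{lma:prefix}
Assume that $\thr$ is trivial and that $L_2^1$ is a subsemigroup of $S$. Let $k\ge|S|+1$, and let $f\colon S^X\to S$ be $(k+1)$-full. Then there are an enumeration $x_1,\ldots,x_n$ of $X$ and $k$-full functions $f_j\colon S^{X_j}\to S$ for $j\in[n]$, where $X_j:=\{x_1,\ldots,x_j\}$, such that $f_n=f$ and
\begin{equation}\label{eq:step}
f_{j+1}(s)\gr f_j(s|_{X_j})\,s(x_{j+1})\qquad\text{for all }j\in[n-1]\text{ and }s\in S^{X_{j+1}}.
\end{equation}
\end{lma}

\begin{proof}
Note that $k+1\ge5$. By Lemma~\ref{lma:small}\ref{it:order} we can enumerate $X$ so that the restriction of $f$ to $L_2^1$ is induced by $x_1\cdots x_n$. Evaluating in $L_2^1$ shows the following.
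\begin{equation}\label{eq:firstocc}
\parbox{0.85\textwidth}{If a full word $w$ induces a minor $f^\pi$, then $w$ has the same order of first occurrences as $\pi(x_1)\cdots\pi(x_n)$.}
\end{equation}

Put $f_n:=f$, and fix $j\in[n-1]$. For $s\in S^{X_j}$ and $z\in S$, let $(s,z)$ be the extension of $s$ that assigns $z$ to all variables outside $X_j$. Call $a\in S$ a \emph{prefix value} for $s$ if
\[ a\gj s(x_1)\cdots s(x_j)\qquad\text{and}\qquad az\gr f(s,z)\ \text{ for all }z\gjle a. \]
Since $\thr$ is trivial, Lemma~\ref{lma:theta}\ref{it:below} shows that $s$ has at most one prefix value.

Let $\pi\colon X_j\to Y$ be a surjection with $|Y|\le k$. Extend $\pi$ to $X$ by sending all other variables to a new variable $y$. Let $w$ be any full word that induces the corresponding minor of $f$. Write $w=pyq$, where $y$ does not occur in $p$ and $q$ may be empty. By \eqref{eq:firstocc}, $p$ is a full word over $Y$. We claim that
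\begin{equation}\label{eq:prefixvalue}
p(t)\text{ is a prefix value for }t\circ\pi\qquad\text{for all }t\in S^Y.
\end{equation}
The first condition holds because $p$ is full. Let $z\gjle p(t)$. Then $p(t)z$ is $\gj$-below $z$ and below every entry of $t$. So multiplying it on the right by the value of $q$ does not change its $\gr$-class. This gives $p(t)z\gr f(t\circ\pi,z)$ and proves \eqref{eq:prefixvalue}.

Every $s\in S^{X_j}$ has the form $t\circ\pi$ with $|Y|\le|S|$. So $s$ has exactly one prefix value, which we call $f_j(s)$. By \eqref{eq:prefixvalue} each minor $f_j^\pi$ with $|Y|\le k$ is induced by the full word $p$. Thus $f_j$ is $k$-full.

It remains to prove \eqref{eq:step}. Let $s\in S^{X_{j+1}}$, and write $s|_{X_j}=t\circ\pi$ for a surjection $\pi\colon X_j\to Y$ with $|Y|\le|S|$. Extend $\pi$ by sending $x_{j+1}$ to a new variable $y'$ and all later variables, if any, to a new variable $y$. Extend $t$ by $t(y'):=s(x_{j+1})$. The corresponding minor of $f$ has at most $k+1$ variables, so it is induced by a full word $w$. By \eqref{eq:firstocc} we can write
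\[ w=p\,y'r\,y\,q\quad\text{if }j+1<n,\qquad w=p\,y'r\quad\text{if }j+1=n, \]
where $c(p)=Y$, the word $r$ does not contain $y$, and $r,q$ may be empty.

In both cases $f_{j+1}(s)=(py'r)(t)$. In the first case this is \eqref{eq:prefixvalue} for $j+1$, and in the second it is the choice of $w$. Replacing $y'$ by $y$ in $w$ gives a word to which \eqref{eq:prefixvalue} applies for $j$. Hence $f_j(s|_{X_j})=p(t)$. Finally $py'r$ and $py'$ have the same content, so their values are $\gr$-related. This proves \eqref{eq:step}.
\end{proof}

\begin{thm}\label{thm:determined}
Every finite completely regular semigroup $S$ is $k$-determined for some $k$.
\end{thm}

\begin{proof}
We use induction on $|S|$. If $S$ is a semilattice, then all full words over a given set induce the same function, and $S$ is $|S|$-determined. So assume $S$ is not a semilattice. Being $k$-determined is a self-dual property. By Lemma~\ref{lma:theta}\ref{it:semilattice} we may therefore assume that $\thl$ is not trivial. By induction $S/\thl$ satisfies the hypothesis of Lemma~\ref{lma:glue}. Choose $k\ge|S|^2+1$ large enough for that lemma.

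\emph{Case 1: $\thr$ is not trivial.} By induction we may enlarge $k$ so that $S/\thr$ is $k$-determined. Let $f$ be $k$-full. The function it induces on $S/\thr$ is given by a full word $p$. Then $p(s)\gr f(s)$ for all $s$. By Lemma~\ref{lma:glue}, $f$ is induced by a full word.

\emph{Case 2: $\thr$ is trivial, and $L_2^1$ embeds into $S$.} Let $f$ be $(k+1)$-full, and let $f_1,\ldots,f_n$ be as in Lemma~\ref{lma:prefix}. The unary function $f_1$ is $k$-full, so it is induced by a full word. Assume $f_j$ is induced by a full word $p_j$ over $X_j$, where $j<n$. By \eqref{eq:step} the full word $p_jx_{j+1}$ is $\gr$-related to $f_{j+1}$ at every assignment. By Lemma~\ref{lma:glue}, $f_{j+1}$ is induced by a full word. As the same $k$ serves for all $j$, we conclude that $f=f_n$ is induced by a full word.

\emph{Case 3: $\thr$ is trivial, and $L_2^1$ does not embed into $S$.} By Lemma~\ref{lma:normal}, $S$ is a band. Two distinct $\thl$-related elements form a left zero subsemigroup $\{a,b\}$. Let $f\colon S^X\to S$ be $k$-full. By Lemma~\ref{lma:small}\ref{it:proj} its restriction to $\{a,b\}$ is the projection onto some $x\in X$. Let $w$ be a full word that starts with $x$. For $|Y|\le k$, every full word inducing a minor $f^\pi\colon S^Y\to S$ starts with $\pi(x)$. So $f^\pi=w^\pi$ by Lemma~\ref{lma:normal}. Every assignment factors through such a $\pi$, and hence $w$ induces $f$.
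\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be $k$-determined, and let $m:=\max(3,|S|^k)$. We show that every $m$-local function $f\colon S^X\to S$ is a term function. A minor in at most $k$ variables has at most $m$ arguments in its domain. So all these minors of $f$ are term functions. It remains to arrange that they are induced by full words.

First assume $S$ has only one $\gj$-class. If $u$ is a full word, then any word $w$ induces the same function as the full word $(wuw)^\omega w$. Thus $f$ is $k$-full, and we are done.

Otherwise choose $a,b\in S$ with $a<_{\mathcal J}b$. For $U\subseteq X$ let $s_U$ be the assignment that is $a$ on $U$ and $b$ elsewhere. A word $w$ satisfies $w(s_U)\gj a$ if and only if $c(w)$ meets $U$. Call $U$ \emph{essential} if $f(s_U)\gj a$. Since $f$ is $3$-local, $X$ is essential, $\emptyset$ is not, and $U\cup V$ is essential if and only if $U$ or $V$ is. Hence the set
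\[ C:=\{x\in X\mid \{x\}\text{ is essential}\} \]
is nonempty, and a set is essential if and only if it meets $C$.

Let $x\notin C$, and let $s,s'$ be assignments that differ only at $x$. A word that agrees with $f$ at $s$, $s'$, and $s_{\{x\}}$ does not contain $x$. Thus $f(s)=f(s')$. So $f$ depends only on the variables in $C$, and we may replace it by its minor along a retraction of $X$ onto $C$. This minor is again $m$-local, and now every nonempty set is essential. It follows that each word inducing a minor of $f$ is full. Hence $f$ is $k$-full and therefore a term function.
\end{proof}

\section{The Brandt monoid}\label{sec:brandt}

In this section we prove Theorem~\ref{thm:brandt} and Corollary~\ref{clr:dichotomy}. We regard $B_2^1=\{1,a,b,ab,ba,0\}$ as a monoid of partial maps on $\{0,1\}$, composed from left to right. Here $a$ is the map $0\mapsto1$, and $b$ is the map $1\mapsto0$. Powers of $B_2^1$ can store and update bits. This device is well known from hardness proofs such as \cite[Section~4]{FK}.

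\begin{dfn}
Let $X:=\{p_i,q_i,z_i\mid i\in[n]\}$. A \emph{configuration} is a subset $C$ of $[n]$. The letters act partially on configurations as follows.
\begin{itemize}
\item $p_i$ applies if $i\in C$, and it removes $i$.
\item $q_i$ applies if $i\notin C$, and it adds $i$.
\item $z_i$ applies if $i\notin C$, and it changes nothing.
\end{itemize}
A word is \emph{executable} if its letters can be applied in turn, starting from some configuration. We consider two sets of \emph{moves},
\[ M_1:=\{p_iq_j\mid i\ne j\}\qquad\text{and}\qquad M_2:=\{q_i\mid i\in[n]\}\cup\{z_ip_j\mid i\ne j\}. \]
\end{dfn}

\noindent
For $i\in[n]$ let $\varphi_i\colon X^+\to B_2^1$ be the homomorphism that sends $q_i,p_i,z_i$ to $a,b,ab$, respectively, and all other letters to $1$. Write $\chi_C$ for the characteristic function of $C$. Then a word $w$ leads from $C$ to $C'$ if and only if $\varphi_i(w)$ maps $\chi_C(i)$ to $\chi_{C'}(i)$ for all $i$.

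A semigroup of bounded size cannot tell a long execution from a short one.

\begin{lma}\label{lma:pump}
For every $N$ there is a $K\ge1$ such that the following holds for all $n$ and $M\in\{M_1,M_2\}$. Let $h\colon X^+\to T$ be a homomorphism with $|T|\le N$, and let $w$ be an executable product of moves from $M$. Then $h(w)=h(w')$ for some executable product $w'$ of at most $K$ moves from $M$.
\end{lma}

\begin{proof}
Define $t_0:=0$ and $t_{r+1}:=2N\cdot2^{N^3t_r}$, and let $K:=t_{N^3+1}$. Partition $[n]$ according to the triple $(h(p_i),h(q_i),h(z_i))$. There are at most $N^3$ classes. So for some $r\le N^3$, no class has its size in the interval $(t_r,t_{r+1}]$. Let $Y$ be the union of the classes of size at most $t_r$, and put $\ell:=t_{r+1}/2$. Then $N2^{|Y|}\le\ell\le K$, and every class outside $Y$ has more than $2\ell$ elements.

Fix an execution of $w$. After each move, record the image under $h$ of the prefix read so far, together with the intersection of the current configuration with $Y$. Whenever two records coincide, delete the moves between them. We end up with a product of at most $\ell$ moves that has the same image as $w$. Its letters with index in $Y$ still form an executable sequence.

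This product has at most $2\ell$ letters. Replace each occurrence of an index outside $Y$ by an index of the same class, using a different index for every occurrence. The result $w'$ is a product of moves from $M$, and $h(w')=h(w)$. It is executable because each index outside $Y$ occurs at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brandt}]
Suppose every $m$-local function on $S$ is a term function. Let $K$ be given by Lemma~\ref{lma:pump} for $N:=|S|^m$. We call an executable product of at most $K$ moves \emph{short}. A short word involves at most $2K$ indices.

Any $m$ assignments $s_1,\ldots,s_m\in S^X$ define a homomorphism $h\colon X^+\to S^m$. We denote its image by $T$. A function $f$ is $m$-local if $(f(s_1),\ldots,f(s_m))\in T$ for all such choices. Recall also that every identity of $S$ holds in $B_2^1$.

\emph{Case 1: $S$ is aperiodic.} We use the moves $M_1$ and put $n:=4K+1$. Let $C:=[2K]$ and $C':=[2K+1]$. The moves preserve the size of a configuration, and any configuration can be reached from any other of the same size. Every short word can be executed from some configuration of size $|C|$, and also from one of size $|C'|$. Hence there is a product of moves $e$ that leads from $C$ to $C$ and contains every short word as a factor. Let $e'$ be such a word for $C'$. After replacing $e$ and $e'$ by their $\omega$th powers, we may assume that all their values in $S$ are idempotent.

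By Lemma~\ref{lma:pump}, $h(e')$ is the image of a factor of $e$, and $h(e)$ is the image of a factor of $e'$. So $h(e)$ and $h(e')$ are $\gj$-related in $T$, and hence $\gd$-related in $T$. Since $S$ is $\gh$-trivial, for every $s\in S^X$ there are unique elements $f(s)$ and $f'(s)$ of $S$ with
\[ e(s)\gr f(s)\gl e'(s)\qquad\text{and}\qquad e'(s)\gr f'(s)\gl e(s). \]
Moreover $T$ has an element that is $\gr$-related to $h(e)$ and $\gl$-related to $h(e')$. By uniqueness it equals $(f(s_1),\ldots,f(s_m))$. Thus $f$ is $m$-local, and by symmetry so is $f'$. Let $w$ and $w'$ be words inducing $f$ and $f'$.

The $\gl$-class of $f(s)$ and the $\gr$-class of $f'(s)$ share the idempotent $e'(s)$. So $f(s)f'(s)\gh e(s)$ by \cite[Proposition~2.3.7]{Howie}. It follows that $S$ and $B_2^1$ satisfy
\begin{equation}\label{eq:ids}
ewe'\approx w\qquad\text{and}\qquad ww'\approx e.
\end{equation}
Both $e$ and $e'$ contain every $p_i$. Hence $\varphi_i(e)$ and $\varphi_i(e')$ are the identity maps on $\{\chi_C(i)\}$ and $\{\chi_{C'}(i)\}$, respectively. By \eqref{eq:ids}, $\varphi_i(w)$ is nonzero and maps $\chi_C(i)$ to $\chi_{C'}(i)$. Thus $w$ leads from $C$ to $C'$. So it contains more letters of the form $q_i$ than of the form $p_i$.

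Now let $\psi\colon X^+\to B_2^1$ send each $p_i$ to $a$, each $q_i$ to $b$, and each $z_i$ to $1$. Then $\psi(e)=\psi(e')=ab$, and \eqref{eq:ids} yields $\psi(w)=ab$. So $w$ contains equally many letters of the two forms, a contradiction.

\emph{Case 2: $S$ is a block group.} We use the moves $M_2$ and put $n:=2K+1$. Every proper subset of $[n]$ can be reached from $\emptyset$, and it can be emptied again by moves $z_ip_j$. A short word omits some index, so it can be executed on proper subsets of $[n]$. Hence there is a product of moves $e$ that leads from $\emptyset$ to $\emptyset$ and contains every short word as a factor. Again we may assume that all values of $e$ in $S$ are idempotent. Let
\[ u:=e\,q_1\cdots q_n. \]
This is a product of moves that leads from $\emptyset$ to $[n]$.

By Lemma~\ref{lma:pump}, $h(u)$ is the image of a factor of $e$. Since $e$ is also a factor of $u$, the element $h(u)$ is $\gj$-related in $T$ to the idempotent $h(e)$. Thus $h(u)$ has an inverse in $T$. In particular each $u(s)$ has an inverse $f(s)$ in $S$, which is unique by assumption. By uniqueness, the inverse of $h(u)$ is $(f(s_1),\ldots,f(s_m))$. So $f$ is $m$-local, and it is induced by a word $w$.

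Now $S$ and $B_2^1$ satisfy $uwu\approx u$. For all $i$ we have $\varphi_i(u)=a$, and so $\varphi_i(w)$ maps $1$ to $0$. Hence $w$ is executable from $[n]$. Its first letter must therefore be some $p_j$. Let $\psi\colon X^+\to B_2^1$ send each $z_i$ to $a$, each $p_i$ to $b$, and each $q_i$ to $1$. Then $\psi(u)=ab$, whereas $\psi(uwu)$ has the factor $ab\cdot b=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clr:dichotomy}]
One direction is Theorem~\ref{thm:main}. For the other, assume the regular monoid $S$ is not completely regular. Then it has a regular $\gj$-class that is not a subsemigroup. For a finite monoid this holds if and only if $B_2^1$ divides $S\times S$; see \cite{Almeida} or \cite[Section~2]{FK}. So the variety of $S$ contains $B_2^1$, and Theorem~\ref{thm:brandt} applies.
\end{proof}

\section{Conclusion and open problems}

We showed that the term functions of every finite completely regular semigroup are determined by finitely many relations. Consequently, for each fixed such $S$, one can decide in polynomial time whether an operation given by its table is a term function: it suffices to test $m$-locality for a constant $m$. In contrast, the general subpower membership problem is NP-complete for some bands \cite{Steindl}.

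Our converse is partial. Both constructions in Section~\ref{sec:brandt} need a canonical choice of an element, which is provided either by trivial subgroups or by unique inverses. We do not know whether these hypotheses can be dropped.

\begin{prb}
Is there a finitely related finite semigroup whose variety contains $B_2^1$?
\end{prb}

\noindent
A negative answer would extend Corollary~\ref{clr:dichotomy} to all finite regular monoids.

The constant in Lemma~\ref{lma:H} comes from Higman's lemma, and our proof gives no explicit bound for it. This suggests the following problem.

\begin{prb}
Find an explicit bound, in terms of $|S|$, on the arity of the relations needed to determine the term functions of a finite completely regular semigroup $S$.
\end{prb}

\end{document}
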